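# Powers of left $n$-Engel elements, and arbitrary words whose values are Engel

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$ we give an explicit integer $q$ such that the $q$th power of every left $n$-Engel element of a residually finite group lies in the Hirsch–Plotkin radical. If the group is virtually torsion-free, the element itself lies in the radical. No group law is assumed. Bastos, Shumyatsky, Tortora and Tota conjectured that $w(G)$ is locally nilpotent whenever $G$ is residually finite and all $w$-values are $n$-Engel. We deduce their conjecture for every word $w$, provided $G$ virtually has no elements of prime order at most $2^n(n-1)$. We also prove it for new families of words with no restriction on torsion, and we prove its analogue for all words in orderable groups.

## 1. Introduction

Write $[g,a]=g^{-1}a^{-1}ga$ and $[g,{}_{j+1}a]=[[g,{}_ja],a]$. All Engel elements in this paper are left Engel elements. Thus $a\in G$ is *$n$-Engel* if $[g,{}_na]=1$ for all $g\in G$, and *Engel* if $n$ is allowed to depend on $g$. The Hirsch–Plotkin radical $\mathrm{HP}(G)$ is the largest locally nilpotent normal subgroup of $G$.

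**Conjecture** (Bastos, Shumyatsky, Tortora, Tota [4]). *Let $w$ be a group word. If $G$ is residually finite and all $w$-values in $G$ are $n$-Engel, then $w(G)$ is locally nilpotent.*

### Previous results

Wilson [22] proved the case $w=x$. The main theorem of [4] is the case $w=v^m$, where $v$ is a multilinear commutator; non-commutator words are also treated there. For the words $v^m$, Shumyatsky, Tortora and Tota extended the result to locally graded groups [19] and to orderable groups [18]. Further results on Engel elements in residually finite groups with a law appear in [3, 5, 20].

These proofs rest on Zelmanov's theorem on Lie algebras with a polynomial identity [23]. That theorem requires *all commutators* in the generators to be ad-nilpotent, which the hypothesis of the Conjecture does not directly supply for a general word.

For individual elements, 2-Engel elements always lie in $\mathrm{HP}(G)$, and so do 3-Engel elements of odd order (Jabara and Traustason [8]). Abdollahi [1, Question 3.35] asked whether a nilpotent group generated by $d$ 3-Engel elements has class bounded in terms of $d$. I know of no earlier bound of this kind for general $n$, even for torsion-free nilpotent groups.

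### New results

An $n$-Engel element is $(n+1)$-Engel, so we assume throughout that $n\ge3$. Put
$$N=2^n(n-1),\qquad \pi=\{\text{primes }p\le N\},\qquad q=\prod_{p\in\pi}q_p,$$
where $q_p$ is the least power of $p$ with $q_p\ge n$. A group is *$\pi$-torsion-free* if it has no element of order $p$ for any $p\in\pi$.

A group is *locally indicable* if each nontrivial finitely generated subgroup maps onto $\mathbb Z$. Orderable groups have this property. A group is *locally graded* if each nontrivial finitely generated subgroup has a proper subgroup of finite index.

**Theorem 1.** *There is a function $f(n,d)$ with the following properties. Let $a_1,\dots,a_d$ be $n$-Engel elements of a group $G$, and let $H=\langle a_1,\dots,a_d\rangle$.*

*(a) If $G$ is residually finite, then $\langle a_1^q,\dots,a_d^q\rangle$ is nilpotent of class at most $f(n,d)$. Hence $a^q\in\mathrm{HP}(G)$ for every $n$-Engel element $a$.*

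*(b) If $G$ is residually finite and virtually $\pi$-torsion-free, then $H$ is nilpotent. If moreover $G$ is $\pi$-torsion-free, the class is at most $f(n,d)$.*

*(c) If $G$ is locally indicable, then $H$ is nilpotent of class at most $f(n,d)$.*

In particular, for $p>N$ a finite $p$-group generated by $d$ $n$-Engel elements has class at most $f(n,d)$. The next theorem isolates the only possible obstruction at the remaining primes.

**Theorem 2.** *Let $H$ be a locally graded group generated by finitely many $n$-Engel elements. For $p\in\pi$ put*
$$H_p=H/\langle a^{q_p} : a\text{ is an $n$-Engel element of }H\rangle .$$
*Then $H$ is nilpotent if and only if the pro-$p$ completion of $H_p$ is finite for every $p\in\pi$.*

For a word $u$ in a free group $\Phi$, let $u^{*s}$ be the product of $s$ copies of $u$ in disjoint sets of variables.

**Theorem 3.** *Let $w$ be any group word, and let $G$ be a group in which all $w$-values are $n$-Engel. If $G$ is residually finite, then $w^q(G)$ is locally nilpotent. The whole of $w(G)$ is locally nilpotent in each of the following cases:*

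1. *$G$ is residually finite and virtually $\pi$-torsion-free;*
2. *$G$ is locally indicable;*
3. *$G$ is locally graded and $w=u^{*s}$, where $u\notin\Phi''(\Phi')^p$ for all $p\in\pi$ and $s$ is at least a constant $s_0(u,n)$;*
4. *$G$ is locally graded and $w=v^m$ for a multilinear commutator $v$.*

Case 4 is the theorem of [4, 19], recovered here from Theorem 2. The other assertions are the new ones. In case 3, $u$ can be any Engel word $[x,{}_ky]$ or any word $[x^i,y^j]$ with $i,j\geq 1$, since these are not laws of $C_p\wr\mathbb Z$.

**Corollary 4.** *In a torsion-free residually finite group, and in a locally indicable group, the bounded Engel elements form a locally nilpotent subgroup.*

This answers Problem 16.15 of the Kourovka Notebook [10] for linearly ordered groups. For arbitrary groups the answer is negative [21].

The Conjecture is not proved here in full. What remains is the combination of a general word with torsion at the finitely many primes $p\le N$.

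### Method and quoted results

We prove a Kolchin-type theorem for Engel units of an arbitrary associative algebra (Theorem 3.1) and apply it to the action of a finite nilpotent group on a maximal abelian normal subgroup. Unipotent elements are placed in one-parameter groups, as in Nori [15]. The reduction to sandwiches follows Kostrikin [11] and Zelmanov [23, §2]. The main new step is to evaluate the Engel identity on a polynomial family of conjugates $\alpha(t)$ for which $\alpha(t)$ and $\alpha(t)^{-1}$ have the same leading coefficient.

In characteristic $\ne2,3$, a *sandwich* of a Lie algebra is an element $c$ with $(\operatorname{ad}c)^2=0$. We use the following results.

* **Kostrikin–Zelmanov** [12]. A Lie algebra generated by finitely many sandwiches is nilpotent.
* **Fernández López–García–Gómez Lozano** [7]. Let $L$ be a Lie algebra in characteristic $\neq 2,3$, and let $e\in L$ be such that $E=\operatorname{ad}e$ satisfies $E^3=0$. Then $L_e=L/\ker E^2$ is a Jordan algebra under $\bar y\bullet\bar z=\frac12\overline{[[y,e],z]}$. Its quadratic operators are $U_{\bar y}\bar z=\frac14\overline{(\operatorname{ad}y)^2E^2z}$.
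* **Gruenberg, Baer** [16, 12.3.3 and 12.3.7]. In a soluble group, and in a group with the maximal condition, all Engel elements lie in the Hirsch–Plotkin radical.

Further results, needed only for cases 3 and 4 of Theorem 3, are stated in Section 6.

## 2. A nilpotency criterion for Lie algebras

In this section $\mathbb F$ is an infinite field of characteristic $0$ or greater than $N$.

If $T^{N+1}=0$, put $\exp T=\sum_{j\le N}T^j/j!$. The rule $\exp(S+T)=\exp S\exp T$ holds when $S$ and $T$ commute, $S^{i+1}=T^{j+1}=0$ and $i+j\le N$. If $D$ is a derivation with $D^{k+1}=0$ and $2k\le N$, then $\exp(tD)$ is an automorphism with inverse $\exp(-tD)$. Here $t$ may lie in any commutative $\mathbb F$-algebra.

Call an element $x$ of a Lie algebra *small* if $(\operatorname{ad}x)^{2n-1}=0$. Since $4n-4\le N$, the maps $\exp(t\operatorname{ad}x)$ are then automorphisms.

Suppose $L$ is generated by a set $X$ of small elements, and let $\Gamma=\langle\exp(t\operatorname{ad}x):x\in X,\ t\in\mathbb F\rangle$. Extracting the coefficient of $t$ shows that a $\Gamma$-invariant subspace is invariant under $\operatorname{ad}X$. Hence
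$$\text{the $\Gamma$-invariant subspaces of $L$ are exactly its ideals.}\tag{1}$$

**Lemma 2.1.** *Let $L$ be a finitely generated Lie algebra over $\mathbb F$ with a locally nilpotent ideal $S$. Suppose $L/S$ is nilpotent and is generated by images of small elements of $L$. Then $L$ is nilpotent.*

*Proof.* We use induction on the finite dimension of $L/S$. The case $L=S$ is clear.

Otherwise choose small elements $x_1,\dots,x_s$ whose images form a basis of the abelianization of $L/S$. Their images generate $L/S$. Let $I/S$ be the ideal generated by the images of $x_2,\dots,x_s$. Then $L=I\oplus\mathbb Fx_1$. By (1), $I/S$ is spanned by images of elements $\gamma x_j\in I$, where $j\ge2$ and $\gamma\in\operatorname{Aut}L$. These elements are small.

The algebra $L$ is generated by $x_1$ and a finite set $Z\subseteq I$. The finitely many elements $(\operatorname{ad}x_1)^jz$, with $z\in Z$ and $j\geq 0$, generate a subalgebra $I_0\subseteq I$ normalized by $x_1$. Then $L=I_0+\mathbb Fx_1$, so $I=I_0$ is finitely generated. By induction $I$ is nilpotent.

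On each lower central factor of $I$, the ideal $I$ acts trivially and $x_1$ acts nilpotently. Therefore $L$ is nilpotent. ∎

The next lemma is a version of Kostrikin's descent lemma.

**Lemma 2.2.** *Let $D$ be a derivation of a Lie algebra $L$ over $\mathbb F$ with $D^{k+1}=0$, where $2\le k\le2n-2$. Let $z\in L$ and $E=\operatorname{ad}(D^kz)$. Then*
$$E^3=0,\qquad E^2=(-1)^kD^k(\operatorname{ad}z)^2D^k.$$
*If $k\ge3$, then also $[D^{k-1}z,D^kz]=0$.*

*Proof.* Over $\mathbb F[t]$ we have
$$\bigl(\operatorname{ad}(\exp(tD)z)\bigr)^j=\exp(tD)(\operatorname{ad}z)^j\exp(-tD).$$
The right side has degree at most $2k$. The first two claims follow by comparing coefficients of $t^{3k}$ for $j=3$, and of $t^{2k}$ for $j=2$.

If $k\ge3$, then $2k-2\ge k+1$, and the Leibniz rule gives
$$0=D^{2k-2}[z,Dz]=\left(\binom{2k-2}{k-1}-\binom{2k-2}{k}\right)[D^{k-1}z,D^kz].$$
The coefficient equals $(2k-2)!/(k!(k-1)!)$, which is nonzero in $\mathbb F$. ∎

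We also need the shape of the Engel word. Put $r=2^{n-1}$, and define words in two letters $a,b$ by
$$c_1=b^{-1},\qquad c_{j+1}=c_j^{-1}a^{-1}c_j,\qquad W(b,a)=c_na.$$
For $b=g^{-1}ag$, induction gives $[g,{}_ja]=a^{1-j}c_ja^j$. Consequently
$$[g,{}_na]=1\iff W(g^{-1}ag,a)=1,\qquad W(b,a)=\underbrace{b^{\pm1}a^{\pm1}\cdots b^{\pm1}a^{\pm1}}_{2r\text{ letters}}.\tag{2}$$

**Proposition 2.3.** *Let $L$ be a Lie algebra over $\mathbb F$ generated by small elements $x_1,\dots,x_d$. For each commutative unital $\mathbb F$-algebra $K$, put*
$$\Gamma(K)=\langle\exp(t\operatorname{ad}x_i):t\in K,\ 1\le i\le d\rangle\le\operatorname{Aut}_K(L\otimes K).$$
*Suppose every $\exp(\operatorname{ad}x_i)$ is $n$-Engel in every $\Gamma(K)$. Then $L$ is nilpotent.*

*Proof.* Suppose not. The hypotheses pass to quotients of $L$.

**Step 1: removing sandwiches.** Each term of the lower central series of $L$ is finitely generated as an ideal. By Zorn's lemma we may therefore assume that $L$ is not nilpotent but all its proper quotients are.

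Let $S$ be the span of the sandwiches of $L$. It is an ideal by (1), and it is locally nilpotent by the Kostrikin–Zelmanov theorem. If $S\ne0$, Lemma 2.1 makes $L$ nilpotent. Thus $L$ has no nonzero sandwich. In particular, its centre is zero.

**Step 2: infinitesimal elements.** Let
$$K_0=\mathbb F[\epsilon_1,\dots,\epsilon_{4r}]/(\epsilon_1^2,\dots,\epsilon_{4r}^2),\qquad\tau=\epsilon_1+\dots+\epsilon_{4r}.$$
Since $4r=2^{n+1}\le N$, the elements $1,\tau,\dots,\tau^{4r}$ are linearly independent. Also $\tau^{4r+1}=0$.

By (1), every $y\in L$ is a finite sum $\sum_l\lambda_l\gamma_lx_{i_l}$ with $\lambda_l\in\mathbb F$ and $\gamma_l\in\Gamma(\mathbb F)$. Hence
$$1+\epsilon_j\operatorname{ad}y=\prod_l\gamma_l\exp(\epsilon_j\lambda_l\operatorname{ad}x_{i_l})\gamma_l^{-1}\in\Gamma(K_0).$$
It follows that $\Gamma(K_0)$ contains
$$\sigma_y=\prod_{j=1}^{4r}(1+\epsilon_j\operatorname{ad}y)=\sum_{j=0}^{4r}\frac{\tau^j}{j!}(\operatorname{ad}y)^j,\qquad\text{and}\qquad \sigma_y^{-1}=\sigma_{-y}.$$

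**Step 3: a monomial identity.** We claim that there is $e\ne0$ such that $E=\operatorname{ad}e$ satisfies $E^3=0$ and
$$(\gamma^{-1}E^2\gamma E^2)^r=0\qquad\text{for all $K$ and all }\gamma\in\Gamma(K).\tag{3}$$
Choose a nonzero generator $x=x_i$. Put $D=\operatorname{ad}x$, and let $k$ be maximal with $D^k\ne0$. By Step 1, $2\le k\le2n-2$.

*Case $k=2$.* Choose $j$ with $[x_j,x]\ne0$. The polynomial $x(t)=\exp(t\operatorname{ad}x_j)x$ has some degree $\delta\ge1$. Let $e$ be its leading coefficient. Since $(\operatorname{ad}x(t))^3=0$, we have $E^3=0$.

The automorphism $\alpha(t)=\exp(\operatorname{ad}x(t))$ is conjugate to $\exp D$ in $\Gamma(K[t])$, so it is $n$-Engel there. By (2),
$$W(\gamma^{-1}\alpha(t)\gamma,\alpha(t))=1.\tag{4}$$
Both polynomials
$$\alpha(t)^{\pm1}=1\pm\operatorname{ad}x(t)+\tfrac12(\operatorname{ad}x(t))^2$$
have leading term $\frac12t^{2\delta}E^2$. The coefficient of $t^{4r\delta}$ in (4) gives (3).

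*Case $k\ge3$.* Choose $z$ with $e=D^kz\ne0$, and put $y=D^{k-1}z$. By Lemma 2.2,
$$[x,y]=e,\qquad[x,e]=[y,e]=0,\qquad E^3=0,\qquad DE^2=0.$$
Put $\alpha(t)=\exp(D)\exp(tE)$. Since $D$ and $E$ commute and $DE^2=0$, both polynomials
$$\alpha(t)^{\pm1}=\exp(\pm D)\bigl(1\pm tE+\tfrac12t^2E^2\bigr)$$
have leading term $\frac12t^2E^2$.

Now $\sigma_{-y}x=x+\tau e$, so
$$\sigma_{-y}\exp(D)\sigma_{-y}^{-1}=\exp(D+\tau E)=\alpha(\tau).$$
Thus $\alpha(\tau)$ is $n$-Engel in $\Gamma(K\otimes K_0)$, and (4) holds at $t=1\otimes\tau$. The left side of (4) is a polynomial in $t$ of degree at most $4r$ with coefficients in $\operatorname{End}(L)\otimes K$. By the linear independence of $1,\tau,\dots,\tau^{4r}$, equation (4) holds identically in $t$. Its coefficient of $t^{4r}$ gives (3).

**Step 4: $L_e$ is nil of bounded index.** Let $y\in L$ be arbitrary and put $Y=\operatorname{ad}y$. We have
$$0=\operatorname{ad}(E^3y)=-3E^2YE+3EYE^2.$$
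Multiplying on the right by $E$ gives $E^2YE^2=0$.

Take $K=K_0$ and $\gamma=\sigma_y$ in (3), and multiply on the left by $E^2$:
$$E^2\sigma_{-y}E^2\sigma_yE^2\cdots\sigma_{-y}E^2\sigma_yE^2=0.$$
There are $2r$ factors $\sigma_{\pm y}$, each between two copies of $E^2$. Their terms of degree $0$ and $1$ in $\tau$ contribute nothing, because $E^4=E^2YE^2=0$. The coefficient of $\tau^{4r}$ therefore gives
$$E^2(Y^2E^2)^{2r}=0.$$
This says that $U_{\bar y}^{2r}=0$ on $L_e$. In particular $\bar y^{4r+1}=0$ for every $\bar y\in L_e$.

**Step 5: a sandwich.** By Step 1, $E^2\neq 0$, so $L_e\ne0$. Let $\nu\ge2$ be least such that $b^\nu=0$ for all $b\in L_e$. Let $\ell(b,c)$ be the component of $(b+c)^\nu$ that is linear in $c$. It vanishes on $L_e$ because $\mathbb F$ is infinite.

In the unital hull of any Jordan algebra,
$$b^{\nu-1}\bullet\ell(b,c)=\sum_{i=0}^{\nu-1}\{b^{\nu-1+i},c,b^{\nu-1-i}\},$$
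where the triple product is normalized by $\{b,c,b\}=U_bc$. Indeed, in an associative algebra this is immediate from $\ell(b,c)=\sum_i b^icb^{\nu-1-i}$, and the free Jordan algebra on two generators is special by Shirshov's theorem [14].

In $L_e$ the terms with $i\ge1$ vanish, so $U_{b^{\nu-1}}=0$ for all $b$. Choose $b$ with $b^{\nu-1}=\bar y\ne0$. Then $E^2y\ne0$, whereas Lemma 2.2 with $D=E$ and $k=2$ gives
$$(\operatorname{ad}(E^2y))^2=E^2(\operatorname{ad}y)^2E^2=0.$$
So $E^2y$ is a nonzero sandwich, contrary to Step 1. ∎

## 3. Engel units

We consider units $a_1,\dots,a_d$ of an associative ring $A$ such that
$$(a_i-1)^n=0\quad\text{and}\quad a_i\text{ is $n$-Engel in }\langle a_1,\dots,a_d\rangle\qquad(1\le i\le d).\tag{U}$$

**Theorem 3.1.** *Let $A$ be an algebra, of any dimension, over a field of characteristic $0$ or greater than $N$. If (U) holds, then the elements $a_i-1$ generate a nilpotent subalgebra.*

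*Proof.* Extending scalars, we may assume that the field $\mathbb F$ is infinite. Put
$$x_i=\sum_{j=1}^{n-1}\frac{(-1)^{j-1}}{j}(a_i-1)^j,\qquad a_i(t)=\exp(tx_i).$$
Then $x_i^n=0$, the polynomial $a_i(t)$ has degree at most $n-1$, and $a_i(t)^{-1}=a_i(-t)$. Also $a_i(m)=a_i^m$ for $m\in\mathbb Z$.

For a commutative unital $\mathbb F$-algebra $K$, let $\mathcal G(K)$ be the subgroup of $(A\otimes K)^\times$ generated by all $a_i(t)$ with $t\in K$. We claim that each $a_i$ is $n$-Engel in $\mathcal G(K)$.

Take independent indeterminates $t_1,\dots,t_s$ and put $g=a_{i_1}(t_1)\cdots a_{i_s}(t_s)$. The word $[g,{}_na_i]$ contains $2^n$ occurrences of $g^{\pm1}$. So the polynomial $[g,{}_na_i]-1$ has degree at most $2^n(n-1)=N$ in each variable separately. By (U) it vanishes on $\{0,1,\dots,N\}^s$, and $0,1,\dots,N$ are distinct in $\mathbb F$. It is therefore the zero polynomial, which proves the claim.

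Let $L$ be the Lie subalgebra of $A$ generated by the $x_i$. They are small, because $x_i^n=0$. The map $z\mapsto a_i(t)za_i(t)^{-1}$ equals $\exp(t\operatorname{ad}x_i)$. Hence $\Gamma(K)$ is a homomorphic image of $\mathcal G(K)$, and $L$ is nilpotent by Proposition 2.3.

Let $A_0$ be a copy of $A$, regarded as an abelian Lie algebra on which $L$ acts by left multiplication. The $x_i$ are small in $L\ltimes A_0$. By Lemma 2.1, the subalgebra generated by the $x_i$ and $1\in A_0$ is nilpotent. Thus all sufficiently long associative products of the $x_i$ vanish. Since $a_i-1$ is a polynomial in $x_i$ without constant term, the theorem follows. ∎

Some restriction on the characteristic is necessary in Theorem 3.1. There is an infinite group generated by four 49-Engel involutions [2, §5], and its group algebra over $\mathbb F_2$ violates the conclusion.

For $m\ge1$ put $Y_m=\{a_1^m-1,\dots,a_d^m-1\}$. Let $Y_m^c$ be the finite set of products of $c$ elements of $Y_m$.

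**Corollary 3.2.** *Let $A$ be any associative ring with units satisfying (U).*

*(a) Suppose that for each $p\in\pi$ there is $c_p$ with $Y_m^{c_p}\subseteq pA$. Then $Y_m^c=\{0\}$ for some $c$.*

*(b) There is $c=c(n,d)$, independent of $A$ and of the $a_i$, such that $Y_q^c=\{0\}$.*

*Proof.* (a) Suppose not. By Zorn's lemma there is an ideal $P$ that is maximal subject to containing none of the sets $Y_m^c$. Two ideals properly containing $P$ contain sets $Y_m^{c_1}$ and $Y_m^{c_2}$, so their product contains $Y_m^{c_1+c_2}$. Hence $P$ is prime.

The prime ring $A/P$ either has prime characteristic $p$ or embeds in a $\mathbb Q$-algebra. By hypothesis $p\in\pi$ is impossible. Theorem 3.1 now gives $Y_m^c\subseteq P$ for some $c$, a contradiction.

(b) For $p\in\pi$ we have $a_i^{q_p}-1\equiv(a_i-1)^{q_p}=0\pmod{pA}$. So $Y_q\subseteq pA$, and (a) applies. Condition (U) is preserved by Cartesian products of rings. A sequence of examples requiring unbounded $c$ would therefore give a single example with no $c$ at all, contradicting (a). ∎

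**Lemma 3.3.** *Let $V$ be a maximal abelian normal subgroup of a finite nilpotent group $Q$, and let $b_1,\dots,b_d\in Q$ act on $V$ by conjugation. Suppose every product of $c$ of the endomorphisms $b_i-1$ is zero. Then $J=\langle b_1,\dots,b_d\rangle$ has class at most $2c-1$.*

*Proof.* Let $V_j$ be the sum of the images of all products of $j$ of the $b_i-1$. Then $J$ acts trivially on the factors of the series $V=V_0\ge\dots\ge V_c=0$. The stability group of such a series has class at most $c-1$. Hence $\gamma_c(J)\le C_Q(V)=V$, and so $\gamma_{2c}(J)=1$. ∎

## 4. Two group-theoretic lemmas

The first lemma passes from powers of Engel elements back to the elements. It is modelled on a lemma for orderable groups [18, Lemma 2.1].

**Lemma 4.1.** *Let $H$ be generated by Engel elements $a_1,\dots,a_d$. Let $T$ be a $\pi$-torsion-free normal subgroup, and let $m$ be a product of primes in $\pi$. Suppose that the normal closure $B$ of $J=\langle a_1^m,\dots,a_d^m\rangle$ is locally nilpotent and lies in $T$. If $J$ has class at most $c$, where $c\geq 1$, then $\gamma_c(H)\cap T\le Z(H)$.*

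*Proof.* If $a$ is an Engel element and $M$ is a $\pi$-torsion-free normal subgroup of any group, then
$$C_M(a^m)=C_M(a).\tag{5}$$
Otherwise the $a$-invariant group $C_M(a^m)$ contains an element $h$ with $[h,a]\ne1$ and $[h,a,a]=1$. But then $1=[h,a^m]=[h,a]^m$, which is impossible in $M$.

Put $B_j=B\cap Z_j(H)$. We show by induction that $B/B_j$ is $\pi$-torsion-free and that $Z_j(J)\le B_j$. This is clear for $j=0$. Assume it for $j$, and note that $B_{j+1}/B_j$ is the centralizer of $H$ in $B/B_j$.

In a $\pi$-torsion-free locally nilpotent group, $p$th roots are unique for $p\in\pi$. So if $g\in B/B_j$ and $H$ fixes $g^p$, then $H$ fixes $g$. Thus $B/B_{j+1}$ is $\pi$-torsion-free.

An element of $Z_{j+1}(J)$ commutes with every $a_i^m$ modulo $B_j$. By (5), applied in $H/B_j$ with $M=B/B_j$, it commutes with every $a_i$ modulo $B_j$. It therefore lies in $B_{j+1}$. This completes the induction.

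Hence $J\le Z_c(H)$. Since $\gamma_c(H)$ centralizes $Z_c(H)$, it centralizes every $a_i^m$. By (5) with $M=T$, the group $\gamma_c(H)\cap T$ centralizes every $a_i$. ∎

The second lemma combines the classical normalizer argument of Baer and Plotkin with [4, §2].

**Lemma 4.2.** *Let $H$ be generated by finitely many Engel elements. If $R\trianglelefteq H$ and $H/R$ is nilpotent, then $R$ is finitely generated.*

*Proof.* Let $X$ be the image in $H/R$ of the set of all conjugates of the generators. Let $U<H/R$ be a proper subgroup generated by elements of $X$. Take a subnormal series $U=U_0\trianglelefteq\dots\trianglelefteq U_s=H/R$, and the least $i$ with $U_{i+1}\cap X\ne U\cap X$. Any $x\in(U_{i+1}\cap X)\setminus U$ normalizes $U_i\cap X=U\cap X$, and hence normalizes $U$.

Since $H/R$ has the maximal condition, repeating this step gives a finite series
$$R=R_0\trianglelefteq R_1\trianglelefteq\dots\trianglelefteq R_t=H,\qquad R_{i+1}=R_i\langle x_i\rangle,$$
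with every $x_i$ an Engel element of $H$.

Suppose $R_{i+1}$ is finitely generated. Then it is generated by $x_i$ and a finite set $Z\subseteq R_i$. Because $x_i$ is Engel, $C=\langle Z\rangle^{\langle x_i\rangle}$ is finitely generated [16, Exercise 12.3.6]. Hence so is $R_i=C(R_i\cap\langle x_i\rangle)$. Downward induction finishes the proof. ∎

## 5. Proofs of Theorems 1 and 2 and Corollary 4

**Proof of Theorem 1.** Put $f(n,d)=2c(n,d)-1$, with $c(n,d)$ as in Corollary 3.2(b).

(a) Let $Q$ be a finite quotient of $H$. It is nilpotent by Baer's theorem. Let $V$ be a maximal abelian normal subgroup of $Q$. The endomorphism $a_i-1$ of $V$ is $v\mapsto[v,a_i]$, so (U) holds in $\operatorname{End}(V)$.

By Corollary 3.2(b) and Lemma 3.3, the image of $\langle a_1^q,\dots,a_d^q\rangle$ in $Q$ has class at most $f(n,d)$. Residual finiteness gives the same bound in $H$. Thus the $q$th powers of all $n$-Engel elements of $G$ generate a locally nilpotent normal subgroup.

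(b) Let $T_0$ be a $\pi$-torsion-free normal subgroup of finite index in $H$. The group $H/T_0$ is nilpotent. Let $T/T_0$ be its Hall $\pi'$-subgroup. Then $T$ is normal and $\pi$-torsion-free.

By (a), Lemma 4.1 applies with $m=q\,|H:T|$ and $c=f(n,d)$. So $\gamma_c(H)\cap T$ is central. Since $H/T$ is nilpotent, $H$ is nilpotent. If $G$ is $\pi$-torsion-free, we take $T=H$ and obtain $\gamma_{c+1}(H)=1$.

(c) Finitely generated nilpotent groups are residually finite. So by (b), every torsion-free nilpotent quotient of $H$ has class at most $f(n,d)$. There is therefore a least normal subgroup $R$ with $H/R$ torsion-free nilpotent, and it suffices to show $R=1$.

By Lemma 4.2, $R$ is finitely generated. Let $R_1/R'$ be the torsion subgroup of $R/R'$. The group $H/R_1$ is torsion-free and soluble, hence nilpotent by Gruenberg's theorem. So $R_1=R$, and $R$ does not map onto $\mathbb Z$. Local indicability gives $R=1$. ∎

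**Proof of Corollary 4.** Let $a,b$ be $n$-Engel, let $h=ab^{-1}$, and let $g\in G$. Both $h$ and $[g,h]=(h^g)^{-1}h$ lie in $\langle a,b,a^g,b^g\rangle$. By Theorem 1 this group has class at most $f(n,4)$. Hence $h$ is $(f(n,4)+1)$-Engel, and the bounded Engel elements form a subgroup. It is locally nilpotent by Theorem 1. ∎

**Proof of Theorem 2.** If $H$ is nilpotent, then $H_p$ is nilpotent and generated by finitely many elements of finite order, so it is finite.

Conversely, suppose that the pro-$p$ completion $P_p$ of $H_p$ is finite for each $p\in\pi$. Let $a_1,\dots,a_d$ be $n$-Engel generators of $H$. Let $Q_j$ run over the finite quotients of $H$, all of which are nilpotent. Choose a maximal abelian normal subgroup $V_j$ of $Q_j$, and put
$$A_j=\operatorname{End}(V_j),\qquad A=\prod_jA_j.$$
Every $n$-Engel element $a$ of $H$ satisfies $(a-1)^n=0$ in $A$. In particular (U) holds, and $a^{q_p}\equiv1\pmod{pA}$ for $p\in\pi$.

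The image of $H$ in $(A_j/pA_j)^\times$ is thus a finite nilpotent quotient of $H_p$ generated by $p$-elements. It is a $p$-group, and so a quotient of $P_p$. The augmentation ideal of $\mathbb F_p[P_p]$ is nilpotent, say of index $c_p$. Consequently
$$Y_1^{c_p}\subseteq\prod_jpA_j=pA.$$
By Corollary 3.2(a) and Lemma 3.3, the groups $Q_j$ have uniformly bounded class. Hence $H/R$ is nilpotent, where $R$ is the intersection of all subgroups of finite index in $H$.

We finish as in [4, Theorem B]. By Lemma 4.2, $R$ is finitely generated. If $R\ne1$, it has a proper characteristic subgroup $R_1$ of finite index, because $H$ is locally graded. The group $H/R_1$ has the maximal condition, so it is nilpotent by Baer's theorem and hence residually finite. This gives $R\le R_1$, a contradiction. ∎

## 6. Proof of Theorem 3

The assertion about $w^q(G)$ and cases 1 and 2 follow by applying Theorem 1 to finite sets of $w$-values. For cases 3 and 4 we use three published results.

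* **(Z)** Zelmanov [23]. A finitely generated periodic residually-$p$ group satisfying a nontrivial law is finite.
* **(J)** Jaikin-Zapirain [9], with Burns–Medvedev [6] for the last assertion. Let $u\notin\Phi''(\Phi')^p$, and let $P$ be a finitely generated pro-$p$ group. Then every element of $u(P)$ is a product of a bounded number of $u$-values and their inverses, and $P/u(P)$ is virtually nilpotent.
* **(S)** Shumyatsky [17]. If $v$ is a multilinear commutator and a residually finite group $P$ satisfies $v^{p^k}=1$ for a prime $p$, then $v(P)$ is locally finite.

Let $H\le G$ be generated by finitely many $n$-Engel elements $a_1,\dots,a_d$. We prove that $H$ is nilpotent, which is more than is required.

Fix $p\in\pi$. Let $P$ be the pro-$p$ completion of $H_p$, and let $P_0$ be the image of $H_p$ in $P$. By Theorem 2 it suffices to show that $P_0$ is finite. Both $P$ and $P_0$ satisfy the law $w^{q_p}=1$. The group $P_0$ is residually-$p$, and it is generated by the images of the $a_i$, which are Engel elements of finite order.

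**Case 3.** Let $s_p$ be the bound in (J) for the free pro-$p$ group of rank $3$, and put
$$s_0(u,n)=\max_{p\in\pi}s_pq_p.$$
Let $C$ be a subgroup of $P_0$ generated by at most three elements, and let $\widehat C$ be its closure in $P$. Since $u^{q_p}=1$ in $P$, the inverse of a $u$-value is a product of $q_p-1$ $u$-values. So for $s\ge s_0$ every element of $u(\widehat C)$ is a $w$-value, and its order divides $q_p$. By (J), $C$ is periodic-by-(virtually nilpotent).

Let $T(C)$ be the largest periodic normal subgroup of $C$. Then $\bar C=C/T(C)$ is finitely generated and virtually nilpotent, and it has no nontrivial periodic normal subgroup. Its Fitting subgroup $F$ is therefore torsion-free and of finite index. The centralizer of $F$ in $\bar C$ is centre-by-finite, so by Schur's theorem its elements of finite order form a normal subgroup of $\bar C$. Hence this centralizer is torsion-free too.

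Define
$$X=\{x\in P_0: x\text{ has finite order and so does }[y,x]\text{ for every }y\in P_0\}.$$
If $x\in X\cap C$, then the commutators of its image with elements of $F$ have finite order and lie in $F$. So this image centralizes $F$, and it is therefore trivial. Thus $X\cap C\subseteq T(C)$.

Take $x_1,x_2\in X$ and $y\in P_0$, and put $C=\langle x_1,x_2,y\rangle$. Then $x_1x_2^{-1}$ and $[y,x_1x_2^{-1}]$ lie in $T(C)$. This shows that $X$ is a subgroup.

Now take $C=\langle a_i,y\rangle$. By Baer's theorem the image of $a_i$ in $\bar C$ lies in $F$. It has finite order, so $a_i\in T(C)$. As $y$ was arbitrary, $a_i\in X$. Therefore $P_0=X$ is periodic, and it is finite by (Z).

**Case 4.** The residually-$p$ group $P_0$ satisfies $v^{mq_p}=1$, and hence $v^{p^k}=1$ for some $k$. By (S), $v(P_0)$ is locally finite. The quotient $P_0/v(P_0)$ is soluble, because $v$ is a multilinear commutator. It is generated by finitely many Engel elements of finite order, so it is nilpotent by Gruenberg's theorem, and hence finite. Thus $P_0$ is finitely generated and locally finite, so it is finite. ∎
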